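\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title{\bfseries The local second law for charged large $D$ membranes\\ beyond leading order and near extremality}
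\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The entropy production of a charged large $D$ membrane is known at its first non-vanishing order, in flat space and away from extremality. In this paper we remove these restrictions. For a membrane in an Einstein background, we compute the velocity divergence and the entropy production through order $1/D^2$, together with the first subleading charge and momentum equations. We use a local entropy current whose divergence is a positive multiple of a sum of two squares at every order in $1/D$. We then show that the expansion remains valid as the charge field approaches extremality, provided $1-Q^2\sim D^{-c}$ with $c<1$. At $1-Q^2\sim D^{-1/2}$ the dissipated heat enters the leading dynamics, and the squared surface gravity obeys a linear heat equation sourced by the shear and the acceleration. This feedback cuts off the pole of the leading-order formula at $Q^2=1$: throughout this range, the entropy production of a slowly varying membrane is at most of order $D^{-1/2}$.
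\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

When the number of dimensions $D$ is large, a black hole distorts spacetime only in a thin layer around its horizon~\cite{EST}. Its slow motions are then those of a timelike membrane in the undistorted background~\cite{BDMMS,ESSTT}. A charged membrane is described by its shape, a velocity $u^a$ and a charge field $Q$. Its leading equations of motion were found in flat space in ref.~\cite{BMMT}, and with a cosmological constant in ref.~\cite{KN}. The first subleading equations are known for neutral membranes~\cite{DDMMS}. To our knowledge, their covariant charged counterparts have not been derived.\footnote{Refs.~\cite{HKM1,HKM2} give fluid descriptions of the charged and the subleading neutral equations. Other charged effective theories, built on particular metric ans\"atze, appear in refs.~\cite{Tanabe,Hydroelastic,AEL}. Entropy production in the black brane scaling, where wavelengths are of order $D^{-1/2}$, is studied in refs.~\cite{Hydroelastic,Attractors}.}

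For neutral membranes, the local second law follows from the leading correction to $\hn\cdot u=0$~\cite{DDMMS,Currents}, and it has been extended to higher-derivative theories~\cite{DS,Saha}. Halder and Mandlik~\cite{HM} recently treated the charged case. Using the null Raychaudhuri equation, they showed that in flat space the current $J_S^a=u^a/4$ obeys
\begin{equation}
\hn_aJ_S^a=\frac{\sigma_{ab}\sigma^{ab}+V_aV^a}{2K(1-Q^2)}+\cO(D^{-2}),
\qquad V_a=P_a{}^b\hn_bQ+Qa_a .
\label{eq:HM}
\end{equation}
Here $K$ is the trace of the extrinsic curvature, $\sigma_{ab}$ is the shear and $a_a$ is the acceleration. They required $1-Q^2$ to be of order unity, and left open what happens when $Q^2\to1$ together with $D\to\infty$. The extremal limit is also excluded in refs.~\cite{Hydroelastic,AEL}.

In this work we determine the next order of eq.~\eqref{eq:HM} and address that question. We obtain three results, which hold with or without a cosmological constant.
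\begin{enumerate}
\item The velocity divergence and the entropy production are given through order $D^{-2}$ by eqs.~\eqref{eq:div} and \eqref{eq:production}. Together with eqs.~\eqref{eq:chargeNLO} and \eqref{eq:momNLO}, they form the complete charged membrane equations at first subleading order.
\item The current $u^a/4$ does not have a non-negative divergence beyond leading order. The local current \eqref{eq:JS} does, at every order in $1/D$.
\item The true expansion parameter is $1/[D(1-Q^2)]$. For $1/D\ll1-Q^2\ll1$, the surface gravity $\kappa\simeq K(1-Q^2)/2$ obeys
\begin{equation}
\Big(u\cdot\hn-\frac{\hn^2}{K}\Big)\kappa^2=2K\big(\sigma_{ab}\sigma^{ab}+a_aa^a\big).
\label{eq:heatintro}
\end{equation}
For shear of order unity, the two sides balance at $1-Q^2\sim D^{-1/2}$.
\end{enumerate}

Several tools come from earlier work. Reading effective equations off the horizon constraints goes back to Damour~\cite{Damour}, and was applied to fluid/gravity in ref.~\cite{ElingOz}. The area current comes from refs.~\cite{LocalEntropy,Currents}. Our modification of it is based on the dynamical entropy of Hollands, Wald and Zhang~\cite{HWZ} and on its nonlinear completion in ref.~\cite{DynEntropy}. As usual in this subject, the $1/D$ expansion is a formal perturbation series, and we make no claim about its convergence.

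Section~\ref{sec:setup} sets up the problem, and section~\ref{sec:constraints} states the exact horizon constraints. In section~\ref{sec:radial} we solve the radial equations for the quantities that enter these constraints. Section~\ref{sec:membrane} derives the subleading membrane equations, and section~\ref{sec:entropy} the second law. Section~\ref{sec:extremal} treats the approach to extremality. Independent checks are collected in section~\ref{sec:checks}, and section~\ref{sec:summary} concludes.

\section{Charged large $D$ membrane setup}
\label{sec:setup}

\subsection{Field equations and counting rules}

We set $d=D-2$. The Lagrangian $(R-2\Lambda-\frac14F^2)/16\pi$ gives
\begin{equation}
R_{MN}=\frac{2\Lambda}{d}G_{MN}+\frac12F_{MP}F_N{}^P-\frac{1}{4d}G_{MN}F^2,
\qquad \nabla_MF^{MN}=0 .
\label{eq:EM}
\end{equation}
The background $\bar G_{MN}$ is a solution with $F_{MN}=0$ whose Riemann components are at most of order unity. A bar always denotes a background quantity.

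As in refs.~\cite{BMMT,KN,HM}, all fields preserve an $SO(D-p-2)$ isometry with $p$ fixed. A tensor is $\cO(D^{-k})$ if its orthonormal components and their derivatives along the membrane are of that order. Invariant vectors and two-forms have no components along the orbit sphere. An invariant symmetric tensor consists of a block of fixed size and a multiple of the identity on the sphere. Three rules follow.
\begin{itemize}
\item A trace or a divergence can raise the order by one power of $D$.
\item A scalar factor can be moved out of a divergence at leading order.
\item The sphere entries of a traceless tensor are smaller than its block by $1/D$. Contraction with a traceless tensor therefore does not raise the order.
\end{itemize}

\subsection{Auxiliary membrane geometry}

The membrane has outward unit normal $n^M$, induced metric $\gamma_{ab}$, connection $\hn$ and extrinsic curvature $K_{ab}$, with positive trace $K$ of order $D$. We write $K_{uu}=K_{ab}u^au^b$ and
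\begin{equation}
P_{ab}=\gamma_{ab}+u_au_b,\qquad
\hn_au_b=-u_aa_b+\sigma_{ab}+\omega_{ab}+\frac{\Theta}{d}P_{ab}.
\end{equation}
The zeroth-order solution requires $\Theta=\hn\cdot u$ to be at most $\cO(1)$~\cite{KN}. A dot denotes the Lie derivative $\mathcal L_u$ of a scalar, or of a spatial tensor with lower indices. Besides $V_a$ of eq.~\eqref{eq:HM}, we use
\begin{gather}
q=Q^2,\qquad \tilde q=\frac{d-1}{d}\,q,\qquad \epsilon=1-q,\qquad L=\ln\epsilon,\qquad \chi=\frac LK,
\nonumber\\
\fb_a=P_a{}^bK_{bc}u^c,\qquad
\fg_a=P_a{}^b\hn_b\ln K,\qquad
\fs_a=\frac1KP_a{}^b\hn^c\sigma_{cb},
\label{eq:data}\\
v_a=\fg_a-a_a,\qquad \nu=\frac{\hn\cdot v}{K},\qquad
t_{ab}=P_a{}^cP_b{}^eK_{ce}-\frac{K+K_{uu}}{d}P_{ab}-\sigma_{ab}.
\nonumber
\end{gather}
The tensor $t_{ab}$ is traceless. Until section~\ref{sec:extremal}, $\epsilon$ is positive and of order unity. Then $\chi=\cO(D^{-1})$, and the other quantities in eq.~\eqref{eq:data} are $\cO(1)$.

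In an Einstein background, the Codazzi equation is $\hn^aK_{ab}=\hn_bK$. The Gauss equation gives $P_a{}^b[\hn_c,\hn_b]u^c=K\fb_a+\cO(1)$. Hence
\begin{equation}
P_a{}^b\hn^ct_{cb}=K(\fg_a-\fs_a)+\cO(1),\qquad
P_a{}^b\hn^c\omega_{cb}=K(\fs_a-\fb_a)+\cO(1).
\label{eq:identities}
\end{equation}
We take the divergence of the second relation, and use $\hn^a\hn^b\omega_{ab}=0$ and the Codazzi equation. This gives
\begin{equation}
\hn\cdot\fs=\hn\cdot\fb+\cO(1)=\dot K+\cO(1).
\label{eq:divs}
\end{equation}

\subsection{Charged large $D$ geometry}

Following ref.~\cite{KN}, we extend $O=n-u$ off the membrane along background null geodesics. Let $r$ be the affine parameter, so that $O=\partial_r$, and let a prime denote $\partial_r$. In the gauge $(G_{MN}-\bar G_{MN})O^N=0=A_MO^M$, the fields are
\begin{equation}
\dd s^2=2\tau\Big(\dd r+W_a\dd y^a-\frac f2\tau\Big)+h_{ab}\dd y^a\dd y^b,
\qquad A=\Phi\,\tau+\cA_a\dd y^a .
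\label{eq:ansatz}
\end{equation}
Here $\tau=-u_a\dd y^a$ is independent of $r$, and $W_a$, $h_{ab}$ and $\cA_a$ are orthogonal to $u^a$. The background has the same form. Its first radial derivative at the membrane is $2K_{ab}-2\hn_{(a}u_{b)}$, so
\begin{gather}
\bar f=1-2rK_{uu}+\cO(r^2),\qquad \bar W_a=r(2\fb_a-a_a)+\cO(r^2),\nonumber\\
\bar h_{ab}=P_{ab}+2r\Big(t_{ab}+\frac{K+K_{uu}-\Theta}{d}P_{ab}\Big)+\cO(r^2).
\label{eq:background}
\end{gather}
The membrane variables are defined, to all orders, by
\begin{equation}
f=0,\qquad W_a=0,\qquad \Phi=\sqrt2\,Q\qquad\text{at } r=0.
\label{eq:bc}
\end{equation}
These are the usual conditions. They make $r=0$ the horizon and $u^a$ its generator.

Choose local coordinates $y^i$, $i=1,\dots,d$, that are constant along $u$. Let $\hat e_i$ be the dual vectors orthogonal to $u$. We use the null frame
\begin{equation}
\ell=\partial_r,\qquad k=u+\tfrac12f\,\partial_r,\qquad e_i=\hat e_i-W_i\,\partial_r,
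\end{equation}
in which $G(\ell,k)=1$ and $G(e_i,e_j)=h_{ij}$. Indices $i,j,\dots$ are raised with $h^{ij}$, and $\cD_i$ is the covariant derivative built from $h_{ij}$ and $e_i$. We define
\begin{gather}
S_{ij}=\tfrac12h_{ij}',\qquad \vartheta=S_i{}^i,\qquad \varpi_i=\tfrac12(W_i'+a_i),\qquad w_i=W_i-\bar W_i,\qquad \zeta=\sqrt{\det h/\det\bar h},\nonumber\\
E=F(k,\ell)=-\Phi',\qquad \alpha_i=F(\ell,e_i)=\cA_i',\qquad \beta_i=F(k,e_i)=k\cA_i-(e_i+a_i)\Phi .
\end{gather}
The remaining Maxwell components are $F_{ij}=2e_{[i}\cA_{j]}-2\Phi\,\omega_{ij}$.

A convenient radial variable is $z=\sqrt{\det P/\det\bar h}$, which obeys $z'=-\bar\vartheta z$. The background Raychaudhuri equation along $\ell$ reads $\bar\vartheta'=-K^2/d+\cO(1)$. In the region $r\sim1/D$ we therefore have
\begin{equation}
\ln z=-Kr+\cO(D^{-1}),\qquad
\bar\vartheta=K+K_{uu}-\Theta+\frac Kd\ln z+\cO(D^{-1}).
\label{eq:thetabar}
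\end{equation}
The zeroth-order solution~\cite{BMMT,KN} is
\begin{equation}
f_0=(1-z)\,x,\qquad \Phi_0=\sqrt2\,Qz,\qquad\text{where}\quad x=1-qz .
\label{eq:zeroth}
\end{equation}
The corrections $f-f_0$, $\Phi-\Phi_0$, $w$, $h-\bar h$ and $\cA$ are $\cO(D^{-1})$, and a radial derivative raises their order by $D$. All fields are smooth at $z=1$. As $z\to0$, they approach the background as $z$ times a polynomial in $\ln z$. Radial integrals ``to infinity'' extend to this region.

\section{The horizon constraints}
\label{sec:constraints}

All quantities in this section are evaluated at $r=0$. The non-affinity, deformation tensor and expansion of the generators are
\begin{equation}
\kappa=\tfrac12f',\qquad C_{ij}=\tfrac12\dot h_{ij},\qquad \theta=C_i{}^i=\Theta+u\cdot\hn\ln\zeta .
\label{eq:theta}
\end{equation}
The horizon shear $\sigma_{\rm H}$ is the traceless part of $C_{ij}$. By eq.~\eqref{eq:bc}, the tangential electric field is
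\begin{equation}
\beta_a=\dot\cA_a-\sqrt2\,V_a .
\label{eq:beta}
\end{equation}
Three sets of field equations act as constraints. They are the Raychaudhuri equation, charge conservation, and the Damour--Navier--Stokes equation~\cite{Damour}. In our variables (see appendix~\ref{app:frame}) they are
\begin{gather}
\kappa\theta-\dot\theta-\frac{\theta^2}{d}=\cH,\qquad \cH=\sigma_{\rm H}^2+\tfrac12h^{ij}\beta_i\beta_j,
\label{eq:ray}\\
\hn_a\big[\zeta\,(Eu^a+h^{ab}\beta_b)\big]=0,
\label{eq:charge}\\
\dot\varpi_i+\theta\varpi_i+(e_i+a_i)\kappa+e_i\theta-(\cD_j+a_j)C_i{}^j=\tfrac12\big(E\beta_i-F_{ij}\beta^j\big).
\label{eq:mom}
\end{gather}
These equations are exact. Appendix~\ref{app:frame} shows that, together with the radial equations of the next section, they imply all of eq.~\eqref{eq:EM}.

The zeroth-order solution gives $\kappa=K\epsilon/2+\cO(1)$ and $E=\sqrt2QK+\cO(1)$. Eq.~\eqref{eq:ray} then makes $\theta$ of order $D^{-1}$. Since $\ln\zeta=\cO(D^{-2})$ by eq.~\eqref{eq:Rll} below, we recover eq.~\eqref{eq:HM}. The other two constraints reduce to the leading membrane equations of refs.~\cite{BMMT,KN},
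\begin{align}
u\cdot\hn(QK)+QK\theta&=\hn\cdot V+\cO(1),
\label{eq:chargeLO}\\
2\fs_a&=\epsilon\,\fg_a+(1+q)\,a_a+\cO(D^{-1}).
\label{eq:momLO}
\end{align}
The term $QK\theta$ is subleading here. We display it because it becomes important near extremality.

\section{Radial equations and horizon data}
\label{sec:radial}

The next order of the constraints requires $h$, $\cA$, $\varpi$, $E$, $\kappa$ and $\zeta$ at $r=0$. We now compute them.

\subsection{Radial equations}

From each radial equation in appendix~\ref{app:frame} we subtract the same equation for the background. A ring denotes a traceless part. The $\ell\ell$ Einstein equation becomes
\begin{equation}
(\ln\zeta)''=-\big(\tr\mathring S^2-t_{ab}t^{ab}\big)-\tfrac12\alpha^2+\cO(D^{-1}).
\label{eq:Rll}
\end{equation}
We have dropped $(\vartheta^2-\bar\vartheta^2)/d$, which has one radial derivative fewer than the left-hand side. It follows that $\ln\zeta=\cO(D^{-2})$ and $\vartheta=\bar\vartheta+\cO(D^{-1})$.

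In the other equations we keep the terms of order $D$ and higher:
\begin{align}
(\partial_r+\bar\vartheta)\big(f\mathring S-\bar f\mathring{\bar S}\big)_i{}^j&=\cO(1),
\label{eq:T}\\
(\partial_r+\bar\vartheta)w_i'+2\cD^j(\mathring S-t)_{ji}&=E\alpha_i+\cO(1),
\label{eq:V1}\\
(\partial_r+\bar\vartheta)\big[f\alpha_i-(e_i+a_i)\Phi\big]+\cD^jF_{ji}&=\cO(1),
\label{eq:V2}\\
(\partial_r+\bar\vartheta)E&=\cD\cdot\alpha+\cO(1),
\label{eq:G}\\
(\partial_r+\bar\vartheta)(f-\bar f)'&=\frac{d-1}{d}E^2+\cD\cdot w'+\cO(1).
\label{eq:F}
\end{align}
We solve them in this order, using
\begin{equation}
(\partial_r+\bar\vartheta)(zX)=zX',\qquad X'\simeq-Kz\,\partial_zX .
\end{equation}

\subsection{Tensor and vector sectors}

Eq.~\eqref{eq:T} says that $f\mathring S-t$ is proportional to $z$ at leading order. Regularity at $z=1$ fixes $f\mathring S=(1-z)t$. Thus
\begin{equation}
\mathring S_{ij}=\frac{t_{ij}}{x}+\cO(D^{-1}),\qquad
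h_{ij}-\bar h_{ij}=\frac{2\ln x}{K}\,t_{ij}+\cO(D^{-2}).
\label{eq:Tsol}
\end{equation}

For the vector sector, eqs.~\eqref{eq:background}--\eqref{eq:zeroth} and \eqref{eq:identities} give, at leading order,
\begin{align}
(e_i+a_i)\Phi&=\sqrt2\,z\big[V_i+Q\ln z\,(\fg_i-2\fb_i+a_i)+QKw_i\big],\nonumber\\
\cD^jF_{ji}&=-2\sqrt2\,QKz\,(\fs_i-\fb_i),\\
\cD^j(\mathring S-t)_{ji}&=\frac{qz}{x}K(\fg_i-\fs_i).\nonumber
\end{align}
The terms in $\fb_i$ cancel in eq.~\eqref{eq:V2}. By eq.~\eqref{eq:momLO}, we have $2(\fg-\fs)=(1+q)v$ and $2\fs-\fg-a=-qv$. The two equations become
\begin{align}
(\partial_r+\bar\vartheta)w_i'&=\sqrt2\,QKz\,\alpha_i-\frac{q(1+q)z}{x}Kv_i,\nonumber\\
(\partial_r+\bar\vartheta)(f_0\alpha_i)&=\sqrt2\,QKz\,(w_i'-qv_i).
\end{align}
We put $\alpha_i=\sqrt2\,Qz\,\mu(z)v_i$ and $w_i=-\Upsilon(z)v_i/K$, with $\Upsilon(0)=\Upsilon(1)=0$. A subscript $z$ denotes $\partial_z$. Then
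\begin{equation}
\Upsilon_{zz}+2q\mu=\frac{q(1+q)}{zx},\qquad (f_0\mu)_z+\Upsilon_z=\frac qz .
\label{eq:vecODE}
\end{equation}
The second equation and regularity at $z=1$ give $\Upsilon=q\ln z-f_0\mu$. Multiply the first equation by $f_0$. Since $\partial_z^2f_0=2q$, it can be integrated from $z=1$, with the result $\mu_z=q/(zx^2)$. The condition $\Upsilon(0)=0$ fixes the last constant:
\begin{equation}
\mu(z)=q\Big(\ln\frac zx+\frac{qz}{x}\Big),\qquad
\Upsilon_z=\frac{q\epsilon}{x}-\mu\,\partial_zf_0 .
\label{eq:mu}
\end{equation}
We will need the values
\begin{gather}
\Upsilon_z(1)=q(1+q-\epsilon L),\qquad \int_0^1\mu\,\dd z=-q(1+L),\nonumber\\
2q\int_0^1z\mu\,\dd z=-q(1+q)-(1+q^2)L .
\label{eq:integrals}
\end{gather}
The last follows on multiplying the first of eqs.~\eqref{eq:vecODE} by $z$ and integrating.

At the horizon, $\cA=-\int_0^\infty\alpha\,\dd r$ and $\varpi=\fb+w'/2$. Therefore, at $r=0$,
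\begin{align}
h_{ab}&=P_{ab}+2\chi\,t_{ab}+\cO(D^{-2}),
\label{eq:hH}\\
\cA_a&=\frac{\sqrt2\,Q^3(1+L)}{K}\,v_a+\cO(D^{-2}),
\label{eq:AH}\\
\varpi_a&=\fb_a+\frac q2(1+q-\epsilon L)\,v_a+\cO(D^{-1}).
\label{eq:varpiH}
\end{align}

\subsection{Electric field and surface gravity}

Define $I(r)=\int_r^\infty z\,\dd r=\int_0^z\dd z/\bar\vartheta$. At leading order $I=z/K$. Using eq.~\eqref{eq:thetabar} and $\Theta=\cO(D^{-1})$, we find more accurately
\begin{equation}
\frac1{I(0)}=\cN_0+\cO(D^{-1}),\qquad \cN_0=K+K_{uu}-\frac Kd .
\end{equation}
Since $\cD\cdot\alpha=\sqrt2QKz\mu\,\nu+\cO(1)$, eq.~\eqref{eq:G} is solved by
\begin{equation}
\frac Ez=E(0)+\sqrt2\,Q\nu\int_z^1\frac{\mu(z_1)}{z_1}\,\dd z_1+\cO(D^{-1}).
\label{eq:Eprofile}
\end{equation}
The definition of $Q$ requires $\int_0^\infty E\,\dd r=\sqrt2Q$. This reads
\[
E(0)\,I(0)+\frac{\sqrt2\,Q\nu}{K}\int_0^1\mu\,\dd z=\sqrt2\,Q+\cO(D^{-2}),
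\]
so that
\begin{equation}
E(0)=\sqrt2\,Q\,\cN+\cO(D^{-1}),\qquad \cN=\cN_0+q(1+L)\,\nu .
\label{eq:EH}
\end{equation}

Next we multiply eq.~\eqref{eq:F} by $I/z$ and integrate over $r$. At the horizon, $f-\bar f=-1$ and $(f-\bar f)'=2\kappa+2K_{uu}$. The term $\cD\cdot w'$ does not contribute at this order, because $w$ vanishes at both ends. Using $\int_0^\infty Iz\,\dd r=I(0)^2/2$ and eq.~\eqref{eq:Eprofile}, we obtain
\begin{align}
1-\frac{2\kappa+2K_{uu}}{\cN_0}
&=\frac{d-1}{d}\,\frac{E(0)^2}{2\cN_0^2}+\frac{2q\nu}{K}\int_0^1z\mu\,\dd z+\cO(D^{-2})\nonumber\\
&=\tilde q+\frac\nu K\big[2q^2(1+L)-q(1+q)-(1+q^2)L\big]+\cO(D^{-2}).
\end{align}
The surface gravity is therefore
\begin{equation}
2\kappa=(1-\tilde q)\,\cN_0-2K_{uu}+\epsilon\big[q+(1+q)L\big]\nu+\cO(D^{-1}).
\label{eq:kappa}
\end{equation}

\subsection{Horizon area element}

With eqs.~\eqref{eq:Tsol} and \eqref{eq:mu}, eq.~\eqref{eq:Rll} becomes
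\[
(\ln\zeta)''=-(x^{-2}-1)\,t_{ab}t^{ab}-qz^2\mu^2\,v_av^a+\cO(D^{-1}).
\]
The horizon value of $\ln\zeta$ is $\int_0^\infty r(\ln\zeta)''\,\dd r$. This gives
\begin{equation}
\ln\zeta=-\frac{I_1(q)\,t_{ab}t^{ab}+I_2(q)\,v_av^a}{K^2}+\cO(D^{-3}),
\label{eq:zeta}
\end{equation}
with the non-negative functions
\begin{equation}
I_1=\int_0^1\Big(\frac1{x^2}-1\Big)\ln\frac1z\,\frac{\dd z}{z}=\mathrm{Li}_2(q)-L,
\qquad
I_2=q\int_0^1z\,\mu(z)^2\ln\frac1z\,\dd z .
\end{equation}

\section{Membrane equations at first subleading order}
\label{sec:membrane}

\subsection{Divergence of the membrane velocity}

Eqs.~\eqref{eq:hH}, \eqref{eq:AH} and \eqref{eq:beta} give, up to errors of order $D^{-2}$,
\begin{equation}
C_{ab}=\sigma_{ab}+\mathcal L_u(\chi t_{ab}),\qquad
-\frac{\beta_a}{\sqrt2}=\cV_a\equiv V_a-\mathcal L_u\Big(\frac{Q^3(1+L)}{K}v_a\Big).
\label{eq:calV}
\end{equation}
In $\cH$ these are contracted with $h^{ab}=P^{ab}-2\chi t^{ab}+\cO(D^{-2})$. We absorb a factor $P-\chi t$ into each index, and define
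\begin{equation}
\tilde\sigma_{ab}=\sigma_{ab}+\mathcal L_u(\chi t_{ab})-2\chi\,t_{(a}{}^c\sigma_{b)c},
\qquad
\tilde V_a=\cV_a-\chi\,t_a{}^bV_b .
\label{eq:tilde}
\end{equation}
Then $\cH=\tilde\sigma_{ab}\tilde\sigma^{ab}+\tilde V_a\tilde V^a+\cO(D^{-2})$, with contractions in the membrane metric. The sphere entries do not spoil this estimate, because those of $\sigma_{ab}$ are $\cO(D^{-1})$.

Iterating eq.~\eqref{eq:ray} once gives
\begin{equation}
\theta=\frac\cH\kappa+\frac1\kappa\,u\cdot\hn\frac\cH\kappa+\cO(D^{-3})
=\Big(\frac1\kappa+\frac{\dot\kappa}{\kappa^3}\Big)\cH+u\cdot\hn\frac{\cH}{\kappa^2}+\cO(D^{-3}).
\end{equation}
By eq.~\eqref{eq:kappa}, the coefficient of $\cH$ is $2/\cK+\cO(D^{-3})$, where
\begin{equation}
\cK=K\epsilon-(1+q)K_{uu}+(2q-1)\frac Kd+\epsilon\big[q+(1+q)L\big]\nu-2\,u\cdot\hn\ln(K\epsilon).
\label{eq:calK}
\end{equation}
Using eqs.~\eqref{eq:theta} and \eqref{eq:zeta}, we arrive at
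\begin{equation}
\hn_au^a=\frac{2}{\cK}\big(\tilde\sigma_{ab}\tilde\sigma^{ab}+\tilde V_a\tilde V^a\big)+u\cdot\hn\cZ+\cO(D^{-3}),
\label{eq:div}
\end{equation}
with
\begin{equation}
\cZ=\frac1{K^2}\Big[I_1\,t_{ab}t^{ab}+I_2\,v_av^a+\frac{4}{\epsilon^2}\big(\sigma_{ab}\sigma^{ab}+V_aV^a\big)\Big].
\label{eq:calZ}
\end{equation}
The term $u\cdot\hn\cZ$ has no definite sign. Around a uniform charged black string, for example, $t_{ab}\neq0$. This term is then linear in a small perturbation, while the squares are quadratic. The current $u^a/4$ must therefore be corrected at this order.

\subsection{Charge and momentum equations}

Substituting the horizon data into eq.~\eqref{eq:charge} gives
\begin{equation}
\hn_a\big[Q\cN u^a-\cV^a+2\chi\,t^{ab}V_b\big]=\cO(D^{-1}).
\label{eq:chargeNLO}
\end{equation}
In eq.~\eqref{eq:mom}, the terms containing $\theta$ are $\cO(D^{-1})$. The exact relation
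\[
(\cD_j+a_j)C_i{}^j=\hat e_i^{\,a}\Big[\zeta^{-1}\hn_b\big(\zeta\,C_{ac}h^{cb}\big)-\tfrac12h^{be}h^{cf}C_{ef}\hn_ah_{bc}\Big]
\]
shows that, to the same accuracy, only $\hn_b(C_{ac}h^{cb})$ contributes. With $F_{ij}=-2\sqrt2Q\omega_{ij}+\cO(D^{-1})$, we obtain
\begin{multline}
\mathcal L_u\varpi_a+P_a{}^b\hn_b\kappa+\kappa\,a_a+Q\cN\cV_a+2Q\,\omega_{ab}V^b\\
-P_a{}^c\hn^b\big[\sigma_{cb}+\mathcal L_u(\chi t_{cb})-2\chi\,\sigma_c{}^et_{eb}\big]=\cO(D^{-1}).
\label{eq:momNLO}
\end{multline}
Here $\varpi_a$, $\cN$, $\kappa$ and $\cV_a$ stand for the explicit expressions \eqref{eq:varpiH}, \eqref{eq:EH}, \eqref{eq:kappa} and \eqref{eq:calV}. The leading terms of eqs.~\eqref{eq:chargeNLO} and \eqref{eq:momNLO} are of order $D$, so both equations include the full first correction. The background curvature does not appear in them explicitly.

\section{Entropy current and the local second law}
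\label{sec:entropy}

\subsection{The second law at every order}

Let $\varphi$ be a function on the horizon that obeys
\begin{equation}
\dot\varphi+\kappa\varphi=1 .
\label{eq:phi}
\end{equation}
We define
\begin{equation}
J_S^a=\frac\zeta4\,\psi^{d}\,u^a,\qquad \psi=1-\frac{\varphi\theta}{d}.
\label{eq:JS}
\end{equation}
Eqs.~\eqref{eq:ray} and \eqref{eq:phi} give
\begin{equation}
\dot\psi=-\frac1d\Big[(1-\kappa\varphi)\theta+\varphi\Big(\kappa\theta-\frac{\theta^2}{d}-\cH\Big)\Big]=\frac{\varphi\cH-\theta\psi}{d}.
\label{eq:psidot}
\end{equation}
Since $\hn_a(\zeta u^a)=\zeta\theta$, we have the exact identity
\begin{equation}
\hn_aJ_S^a=\frac{\zeta\,\psi^{d-1}\varphi}{4}\Big(\sigma_{\rm H}^2+\frac12h^{ij}\beta_i\beta_j\Big).
\label{eq:exact}
\end{equation}

A solution of eq.~\eqref{eq:phi} is an affine parameter divided by its rate of change along $u$. To first order in $\theta$, eq.~\eqref{eq:JS} is therefore the entropy of ref.~\cite{HWZ}. The full expression is the $D$-dimensional, non-affine form of the four-dimensional entropy of ref.~\cite{DynEntropy}. If $\varphi=0$ on an initial cut, eqs.~\eqref{eq:phi} and \eqref{eq:psidot} keep $\varphi$ and $\psi$ positive to its future on any smooth horizon. In general, however, $\varphi$ depends on the whole history of the generator.

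At large $D$ this dependence disappears, because $\kappa$ is large. Eq.~\eqref{eq:phi} has a unique slowly varying solution,
\begin{equation}
\varphi=\sum_{m\geq0}\Big(-\frac1\kappa\,u\cdot\hn\Big)^m\frac1\kappa
=\frac1\kappa+\frac{\dot\kappa}{\kappa^3}+\cO(D^{-3}).
\label{eq:phiseries}
\end{equation}
Any other solution differs from it by a transient that decays in a time $1/\kappa$.

At each order in $1/D$, the horizon data are local in the membrane fields (see appendix~\ref{app:frame}). By eq.~\eqref{eq:phiseries}, so is $J_S^a$. The prefactor in eq.~\eqref{eq:exact} is $[1+\cO(D^{-1})]/(2K\epsilon)$, which is positive. We may truncate this prefactor, $h$, $\sigma_{\rm H}$ and $\beta$ at any order before forming the squares. The result is non-negative at every point, and it differs from $\hn_aJ_S^a$ only by terms of higher order. Hence the local second law
\begin{equation}
\hn_aJ_S^a\geq0
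\end{equation}
holds to all orders in $1/D$, including at points where the leading term \eqref{eq:HM} vanishes.

\subsection{Entropy production through order $D^{-2}$}

We have $\varphi\theta=\cH/\kappa^2+\cO(D^{-3})$. Together with eq.~\eqref{eq:zeta}, this gives
\begin{equation}
J_S^a=\frac{u^a}{4}\big[1-\cZ+\cO(D^{-3})\big].
\label{eq:JSexplicit}
\end{equation}
The remainder is parallel to $u^a$, so taking its divergence does not raise its order. In eq.~\eqref{eq:exact} we may set $\zeta\psi^{d-1}=1+\cO(D^{-2})$ and $\varphi=2/\cK+\cO(D^{-3})$. The entropy production is therefore
\begin{equation}
\boxed{\;\hn_aJ_S^a=\frac{\tilde\sigma_{ab}\tilde\sigma^{ab}+\tilde V_a\tilde V^a}{2\,\cK}+\cO(D^{-3})\;}
\label{eq:production}
\end{equation}
with $\tilde\sigma_{ab}$, $\tilde V_a$ and $\cK$ given by eqs.~\eqref{eq:tilde} and \eqref{eq:calK}. This agrees with eq.~\eqref{eq:div}, and its leading term is eq.~\eqref{eq:HM}.

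The two sources of dissipation keep their form. They now include time derivatives of $t_{ab}$ and $v_a$, which describe how the charged horizon is strained and polarized relative to the membrane.

\section{The approach to extremality}
\label{sec:extremal}

\subsection{Range of validity}

We now take
\begin{equation}
\epsilon=D^{-c}\,\hat\epsilon(y),\qquad 0<c<1,\qquad \delta\equiv\frac{1}{D\epsilon}\to0 .
\label{eq:scaling}
\end{equation}
The function $\ln\hat\epsilon$ and its derivatives are $\cO(1)$, and the shape and velocity scale as before. This is what we mean by a slowly varying near-extremal membrane. The symbol $\tO$ denotes an order up to powers of $\ln D$.

Perturbation theory needs to be re-examined, because $\mathring S$ and $\alpha$ grow to $\cO(1/\epsilon)$ at the horizon. They do so only in a layer of width $\epsilon/D$, so their integrals grow only logarithmically. Appendix~\ref{app:throat} estimates the neglected terms in this layer. It shows that the horizon data \eqref{eq:hH}--\eqref{eq:varpiH}, \eqref{eq:EH}, \eqref{eq:kappa} and \eqref{eq:zeta} remain valid, with each remainder multiplied by $\tO(1/\epsilon)$.

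In particular,
\begin{equation}
\kappa=\frac{K\epsilon}{2}+\tO(1),\qquad E=\sqrt2QK+\tO(1),\qquad \varpi=\tO(1),
\end{equation}
and $h-P$ and $\cA$ are $\tO(D^{-1})$. Eqs.~\eqref{eq:chargeLO} and \eqref{eq:momLO} therefore hold with $\cO$ replaced by $\tO$. The iteration of the Raychaudhuri equation and the series \eqref{eq:phiseries} become expansions in $1/\kappa\sim\delta$. It follows that eq.~\eqref{eq:production} holds throughout the range \eqref{eq:scaling}, with a remainder $\tO(\delta^3)$.

\subsection{Heat equation for the surface gravity}

Although the formula for the entropy production is unchanged, its role in the dynamics is not. To see this, introduce
\begin{equation}
\mathbb D=u\cdot\hn-\frac{\hn^2}{K}.
\end{equation}
This operator obeys the Leibniz and chain rules up to terms of order $1/D$.

We take the divergence of eq.~\eqref{eq:momLO} and use eq.~\eqref{eq:divs}. Since $\hn\cdot\fg=K\nu+\hn\cdot a$, we find
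\begin{equation}
\frac{\dot K-\hn\cdot a}{K}=\frac\epsilon2\nu+\tO(D^{-1}),
\qquad
\mathbb D\ln K=\Big(\frac\epsilon2-1\Big)\nu+\tO(D^{-1}).
\label{eq:DK}
\end{equation}
In eq.~\eqref{eq:chargeLO} we have $\hn\cdot V=\hn^2Q+Q\hn\cdot a+\cO(1)$. That equation thus becomes
\[
\mathbb DQ=-Q\Big(\frac\epsilon2\nu+\theta\Big)+\tO(D^{-1}).
\]
Multiplying by $-2Q/\epsilon$ gives
\begin{equation}
\mathbb D\ln\epsilon=q\nu+\frac{2q\theta}{\epsilon}+\tO(\delta).
\end{equation}
Adding the second of eqs.~\eqref{eq:DK}, we obtain
\begin{equation}
\mathbb D\ln(K\epsilon)=\frac{2q\theta}{\epsilon}-\frac\epsilon2\nu+\tO(\delta).
\label{eq:balance}
\end{equation}
The horizon expansion is thus enhanced by $1/\epsilon$ in the charge equation.

The left-hand side of eq.~\eqref{eq:balance} is $\cO(1)$, so $\theta=\cO(\epsilon)$. The Raychaudhuri equation then gives $\kappa\theta=\cH+\cO(\epsilon)$. Also $V_a=Qa_a+\cO(\epsilon)$, so that $\cH=\sigma_{ab}\sigma^{ab}+a_aa^a+\tO(\epsilon)$. We multiply eq.~\eqref{eq:balance} by $2\kappa^2$ and note that $K\epsilon=\kappa^2\,\cO(\delta)$. The result is
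\begin{equation}
\boxed{\;\Big(u\cdot\hn-\frac{\hn^2}{K}\Big)\kappa^2=2K\big(\sigma_{ab}\sigma^{ab}+a_aa^a\big)+\kappa^2\,\tO(\epsilon+\delta)\;}
\label{eq:heat}
\end{equation}
Without the Laplacian, this is the familiar energy balance of a near-extremal black hole, whose energy above extremality is proportional to $\kappa^2$. The Laplacian describes how the heat is redistributed along the membrane.

\subsection{Three regimes}

For $c<1/2$, the source in eq.~\eqref{eq:heat} is small compared with $\kappa^2\sim D^2\epsilon^2$. Dissipation does not affect the leading motion, and the entropy production is $\cO(\delta)$.

For $c=1/2$, the source is of leading order. Up to relative corrections $\tO(D^{-1/2})$, the membrane obeys the closed system
\begin{equation}
\hn\cdot u=0,\qquad
P_a{}^b\hn^c\sigma_{cb}=Ka_a,\qquad
\mathbb D\kappa^2=2K\big(\sigma_{ab}\sigma^{ab}+a_aa^a\big).
\label{eq:closed}
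\end{equation}
The first two equations involve only the shape and the velocity. The third is then linear in $\kappa^2$. Its solution determines the charge field through $1-Q^2=2\kappa/K$, and the entropy production
\begin{equation}
\hn_aJ_S^a=\frac{\sigma_{ab}\sigma^{ab}+a_aa^a}{4\kappa}=\cO(D^{-1/2}).
\end{equation}
Here the leading charge equation of ref.~\cite{BMMT} is no longer sufficient, since it omits the source.

For $1/2<c<1$, eq.~\eqref{eq:heat} can hold only if
\begin{equation}
\sigma_{ab}\sigma^{ab}+a_aa^a=\cO(D\epsilon^2)\ll1 .
\end{equation}
A slowly varying membrane with shear or acceleration of order unity therefore cannot be this close to extremality. The entropy production of the allowed configurations is $\cO(\epsilon)$.

Combining the three cases, for every $0\leq c<1$ we have
\begin{equation}
\hn_aJ_S^a=\cO\Big(\min\Big\{1-Q^2,\ \frac1{D(1-Q^2)}\Big\}\Big).
\end{equation}
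This is at most of order $D^{-1/2}$. The pole in eq.~\eqref{eq:HM} is thus cut off by the heating that the formula itself describes.

\section{Limiting conditions and checks}
\label{sec:checks}

\subsection{Horizon data}

Consider a static sphere of radius $r_0$ in flat or (anti-)de Sitter space, with $-\bar G_{00}=\bar F$. Then $\nu=0$, $K+K_{uu}=d\sqrt{\bar F}/r_0$ and $-2K_{uu}=\bar F'/\sqrt{\bar F}$. Eq.~\eqref{eq:kappa} gives
\[
2\kappa\sqrt{\bar F}=\bar F'+(D-3)(1-\tilde q)\frac{\bar F}{r_0}+\cO(D^{-1}),
\]
which is the Reissner--Nordstr\"om value.

For a singly spinning Myers--Perry black hole~\cite{MP}, the membrane is a spheroid. Let $\mathsf a$ be the spin parameter, $\Sigma=r_+^2+\mathsf a^2\cos^2\theta_1$ with $\theta_1$ the polar angle, and $\Gamma^2=(r_+^2+\mathsf a^2)/\Sigma$ the squared Lorentz factor. Then
\[
\frac K\Gamma=\frac{D-4}{r_+}+\frac{r_+}{r_+^2+\mathsf a^2}+\frac{r_+}{\Sigma},\qquad
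\frac{K_{uu}}\Gamma=\frac{r_+}\Sigma-\frac{r_+}{r_+^2+\mathsf a^2}.
\]
At $Q=0$, eq.~\eqref{eq:kappa} gives $2\kappa/\Gamma=(D-5)/r_++2r_+/(r_+^2+\mathsf a^2)+\cO(D^{-1})$. This is constant over the horizon and equals the known value.

The term in $\kappa$ proportional to $\nu$ can be tested with the trace of the $ij$ Einstein equation, which we have not used. At $r=0$, after subtracting the background, that equation reads
\[
2\kappa+2K_{uu}=\cN_0-\frac{E^2}{2\bar\vartheta}+\frac{\hn^a\hn^b(2\chi t_{ab})+\hn\cdot w'}{K}+\cO(D^{-1}).
\]
The coefficient of $\nu$ on the right is $-2q^2(1+L)+(1+q)L+q(1+q-\epsilon L)$. This equals $\epsilon[q+(1+q)L]$, as required.

Finally, eq.~\eqref{eq:AH} agrees with the horizon value of the vector correction $A^{(V)}$ of ref.~\cite{BMMT}, as quoted in ref.~\cite{HM}.

\subsection{Quasinormal modes}

We linearize eqs.~\eqref{eq:div}, \eqref{eq:chargeNLO} and \eqref{eq:momNLO} about a unit sphere in flat space, with time dependence $e^{sx^0}$. Let $\lambda_l=l(l+d-1)$ and $m_l=(l-1)(l+d)$.

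For a vector harmonic $U_i$, we have $\fb=U$, $a=-v=sU$, $t=-\sigma$ and $\hn^j\sigma_{ji}=-m_lU_i/2$. Eq.~\eqref{eq:momNLO} gives
\begin{equation}
\big[d(1+q)+1\big]s+m_l+\big[(1+q)^2L-q\epsilon\big]s^2=\cO(D^{-1}).
\label{eq:vectorQNM}
\end{equation}
Appendix~\ref{app:KI} derives the same equation from the Kodama--Ishibashi master equation~\cite{KI}. This tests eqs.~\eqref{eq:hH}--\eqref{eq:varpiH} at every subextremal charge.

For a scalar harmonic $Y$, let the radius be $1+\rho Y$, the velocity $U\hn_iY$, and the charge field $Q(1+\pi_QY)$. Eq.~\eqref{eq:div} gives $U=ds\rho/\lambda_l$. We have $\delta K=(m_l+s^2)\rho Y$, $K_{uu}=-s^2\rho Y$ and $\fb_i=(U-s\rho)\hn_iY$. The tensor $t_{ij}$ is $-(\rho+U)$ times the traceless Hessian of $Y$. At leading order $v_i=\mathsf v\,\hn_iY$, with $\mathsf v=(l-1)\rho-sU$. Up to $\cO(D^{-1})$, the charge and momentum equations are
\begin{gather}
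\big[(d-1)s+\lambda_l\big]\pi_Q+s\Big[\frac{d-1}{d}m_l+ds\Big]\rho=2lq(1+L)\,s\,\mathsf v,
\\
\big[d(1+q)+1\big]sU+\frac{d-1}{d}m_l\big[(1-\tilde q)\rho+2U\big]+2q\pi_Q
\nonumber\\
=2(l-1)Ls(\rho+U)+\Big\{l\epsilon\big[q+(1+q)L\big]-qs\big[\epsilon-(1+q)L\big]\Big\}\mathsf v .
\end{gather}
At $q=0$ these yield the known Schwarzschild frequencies~\cite{ESTqnm},
\begin{equation}
s=-(l-1)\Big(1+\frac{l-2}{d}\Big)\pm i\sqrt{l-1}\,\Big(1+\frac{3l-4}{2d}\Big)+\cO(D^{-2}).
\end{equation}

Near extremality, one scalar mode becomes slow. To first order in $s$ and $1-\tilde q$, we have $\pi_Q\simeq-s(l-1)\rho/l$, and the momentum equation becomes
\[
\frac{d-1}{d}(l+d)\Big(1-\tilde q+\frac{2ds}{\lambda_l}\Big)=\frac{2s}{l}+l\epsilon+2L\,(l\epsilon+2s).
\]
On the leading solution $s=-l\epsilon/2$, the logarithm cancels. The remaining corrections of relative order $1/d$ also cancel, and we are left with
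\begin{equation}
s=-\frac l2(1-\tilde q)=-\frac{l\,\kappa}{D-3}.
\end{equation}
This is the value expected from the $\mathrm{AdS}_2$ throat. A decaying multipole of the extremal solution~\cite{Myers} falls off, relative to the monopole, as the $\mathrm{AdS}_2$ radial coordinate to the power $-\Delta$, with $\Delta=l/(D-3)$. The lowest throat mode of that weight has $s=-\kappa\Delta$.

\subsection{Regime of applicability}

The explicit formulas apply to smooth membranes with the isometry of section~\ref{sec:setup}, varying on scales of order unity, with $1-Q^2\sim D^{-c}$ and $0\leq c<1$. For $1-Q^2\lesssim1/D$, the surface gravity is comparable to the membrane frequencies and the local expansion fails. The identity \eqref{eq:exact} still holds there, with $\varphi$ fixed on an initial cut. We have not evaluated it in terms of membrane fields in that regime.

\section{Summary and outlook}
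\label{sec:summary}

We have computed the horizon data of a charged large $D$ black hole at first subleading order. The horizon constraints then give the complete subleading membrane equations, and the entropy production through order $D^{-2}$. With the corrected current \eqref{eq:JS}, the local second law holds to all orders. Near extremality the expansion is controlled by $1/[D(1-Q^2)]$. Dissipation enters the leading dynamics at $1-Q^2\sim D^{-1/2}$, where the membrane is governed by eqs.~\eqref{eq:closed}.

The window $1-Q^2\sim1/D$ remains open. It should require the time-dependent dynamics of the $\mathrm{AdS}_2$ throat, and its effective equations need not be local in time. It would also be useful to apply eq.~\eqref{eq:momNLO} to the de Sitter instability of ref.~\cite{Tanabe}, and to extend the calculation to Gauss--Bonnet gravity.

\appendix

\section{Field equations in the null frame}
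\label{app:frame}

\subsection{Exact equations}

We have $[u,\hat e_i]=a_iu$ and $[\hat e_i,\hat e_j]=2\omega_{ij}u$. The frame commutators are therefore
\begin{equation}
[\ell,k]=\tfrac12f'\ell,\qquad
[\ell,e_i]=-W_i'\ell,\qquad
[k,e_i]=a_ik-X_i\ell,\qquad
[e_i,e_j]=2\omega_{ij}k-2Y_{ij}\ell,
\end{equation}
where $X_i=kW_i+\frac12(e_i+a_i)f$ and $Y_{ij}=\frac12f\omega_{ij}+e_{[i}W_{j]}$. Define
\[
\eta_i=\varpi_i-a_i,\qquad B_{ij}=S_{ij}-\omega_{ij},\qquad C_{ij}=\tfrac12kh_{ij}+Y_{ij},\qquad \theta=C_i{}^i .
\]
At $r=0$, $X$ and $Y$ vanish, and $C$ and $\theta$ reduce to eq.~\eqref{eq:theta}. The Koszul formula gives
\begin{align}
\nabla_\ell\ell&=0, &
\nabla_\ell k&=\eta^ie_i, &
\nabla_\ell e_i&=-\eta_i\ell+B_i{}^je_j,\nonumber\\
\nabla_k\ell&=-\tfrac12f'\ell+\eta^ie_i, &
\nabla_kk&=\tfrac12f'k+X^ie_i, &
\nabla_ke_i&=-\eta_ik-X_i\ell+C_i{}^je_j,\\
\nabla_i\ell&=\varpi_i\ell+B_i{}^je_j, &
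\nabla_ik&=-\varpi_ik+C_i{}^je_j, &
\nabla_ie_j&=-C_{ij}\ell-B_{ij}k+\Gamma^m_{ij}e_m .\nonumber
\end{align}
Here $\Gamma^m_{ij}$ are the Christoffel symbols of $h_{ij}$, formed with the derivatives $e_i$. Hence $\dv\ell=\vartheta$, $\dv k=\frac12f'+\theta$ and $\dv(\xi^ie_i)=(\cD_i-2\eta_i)\xi^i$.

For any two vector fields, $R(\xi_1,\xi_2)=\dv(\nabla_{\xi_1}\xi_2)-\xi_1(\dv\xi_2)-\tr(\nabla\xi_1\circ\nabla\xi_2)$. This gives
\begin{align}
R_{\ell\ell}&=-\vartheta'-B_i{}^jB_j{}^i,
\label{eq:A1}\\
R_{\ell i}&=(\partial_r+\vartheta)\varpi_i+\cD_jB_i{}^j-e_i\vartheta-B_i{}^j(2\eta_j+\varpi_j)+B_{ji}\eta^j,
\label{eq:A2}\\
R_{\ell k}&=-\tfrac12(\partial_r+\vartheta)f'-k\vartheta-B_i{}^jC_j{}^i+\cD\cdot\eta-2\eta^2,
\label{eq:A3}\\
R_{ij}&=\mathcal R_{(ij)}+2\cD_{(i}\eta_{j)}-2\eta_i\eta_j-(\partial_r+\vartheta)C_{(ij)}-\big(k+\tfrac12f'+\theta\big)S_{ij}\nonumber\\
&\quad+2B_{(i}{}^mC_{|m|j)}+2C_{(i}{}^mB_{|m|j)},
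\label{eq:A4}
\end{align}
where $\mathcal R_{ij}$ is the usual Ricci expression formed from $\Gamma^m_{ij}$ and $e_i$. At $r=0$, the remaining components are
\begin{align}
R_{kk}&=\kappa\theta-\dot\theta-C_{ij}C^{ij},\nonumber\\
R_{ki}&=-\dot\varpi_i-\theta\varpi_i-(e_i+a_i)\kappa-e_i\theta+(\cD_j+a_j)C_i{}^j .
\label{eq:A5}
\end{align}
Eq.~\eqref{eq:EM} sets these components equal to
\begin{gather}
R_{\ell\ell}=\tfrac12\alpha^2,\qquad R_{\ell i}=\tfrac12(E\alpha_i+F_{ij}\alpha^j),\qquad
R_{\ell k}=\frac{2\Lambda}d-\frac{d-1}{2d}E^2+\cO(1),\nonumber\\
R_{kk}=\tfrac12\beta^2,\qquad R_{ki}=\tfrac12(F_{ij}\beta^j-E\beta_i),\qquad \mathring R_{ij}=\cO(1).
\label{eq:sources}
\end{gather}
The $\cO(1)$ terms are quadratic expressions of the form $\alpha\beta$ and $F_{im}F_j{}^m$. Eqs.~\eqref{eq:A5} and \eqref{eq:sources} give the constraints \eqref{eq:ray} and \eqref{eq:mom}.

For any one-form $\xi$, the Maxwell equation is $\nabla_M(F^{MN}\xi_N)=\frac12F^{MN}(\dd\xi)_{MN}$. Taking $\xi$ to be each element of the coframe in turn, we obtain
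\begin{align}
(\partial_r+\vartheta)E&=(\cD_i-W_i')\alpha^i-F^{ij}\omega_{ij},
\label{eq:M1}\\
\big(k+\tfrac12f'+\theta\big)\alpha^i+(\partial_r+\vartheta)\beta^i&=-(\cD_j-2\eta_j)F^{ji},
\label{eq:M2}\\
(k+\theta)E+(\cD_i+a_i)\beta^i&=-\alpha^iX_i-F^{ij}Y_{ij}.
\label{eq:M3}
\end{align}
At $r=0$, the last of these is eq.~\eqref{eq:charge}.

\subsection{Reduction at large $D$}

In eq.~\eqref{eq:A4} we insert $C_{(ij)}=\frac12(\dot h_{ij}+fS_{ij})$ and $\theta=\frac12f\vartheta+\cO(1)$. This gives
\[
R_{ij}=\mathcal R_{(ij)}-\tfrac12\vartheta\,\dot h_{ij}-(\partial_r+\vartheta)(fS_{ij})+\cO(1).
\]
The first two terms are $\cO(D)$, and they change only by $\cO(1)$ when $h$ and $W$ change by $\cO(D^{-1})$. Subtracting the background and taking the traceless part gives eq.~\eqref{eq:T}.

In eq.~\eqref{eq:A2}, the only changes of order $D$ come from $\varpi-\bar\varpi=w'/2$ and from the divergence of $\mathring S-t$. This gives eq.~\eqref{eq:V1}.

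In eq.~\eqref{eq:A3} we have $k\vartheta+B_i{}^jC_j{}^i=\dot\vartheta-\frac12fR_{\ell\ell}+\cO(1)$, which differs from its background value by $\cO(1)$. This gives eq.~\eqref{eq:F}.

Eq.~\eqref{eq:M1} gives eq.~\eqref{eq:G} directly. Eq.~\eqref{eq:V2} follows from eq.~\eqref{eq:M2} on inserting $\beta_i=\frac12f\alpha_i-(e_i+a_i)\Phi+\dot\cA_i$.

At higher orders, the same radial operators appear in the same sequence: tensor, vector, $E$, $f$ and $\zeta$. Their sources are built from fields already determined. The quadratures of section~\ref{sec:radial} invert these operators uniquely, and they preserve both regularity at $z=1$ and the falloff at $z=0$. They involve no integration along the membrane. The horizon data are therefore local at every order.

\subsection{The remaining equations}

Suppose that the radial equations and the three horizon constraints hold. The Maxwell error $\nabla_MF^{MN}$ is then of the form $j\,\ell^N$. It is identically conserved, so $(\partial_r+\vartheta)j=0$. Since $j$ vanishes at $r=0$, it vanishes everywhere.

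Let $\mathcal E_{MN}$ be the error in the first of eqs.~\eqref{eq:EM}, and let $\mathcal E$ be its trace. The radial equations give $\mathcal E_{\ell N}=0$ and $\mathcal E_{ij}=\mathcal Eh_{ij}/d$. The $\ell$ component of the Bianchi identity is then $\mathcal E'+2\vartheta\mathcal E/d=0$. A non-zero solution behaves as $z^{2/d}$, which violates the falloff, so $\mathcal E=0$.

The other components of the Bianchi identity are homogeneous first-order radial equations, first for $\mathcal E_{ki}$ and then for $\mathcal E_{kk}$. Both quantities vanish at $r=0$, and hence everywhere.

\section{Power counting near extremality}
\label{app:throat}

Only the region where $x=1-qz$ is small needs new estimates. There we have $x\geq\max(\epsilon,1-z)$, $f_0=(1-z)x$ and $\partial_zf_0=\cO(x)$. A radial derivative counts as $D/x$. The derivatives $u$ and $e_i$ count as $\tO(1)$, because $\ln\epsilon$ varies slowly and $W=\tO((1-z)/D)$. The solution of section~\ref{sec:radial} has the sizes
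\begin{equation}
\begin{gathered}
\mathring S,\ \alpha=\tO(1/x),\qquad
\varpi,\ \beta,\ C,\ F_{ij},\ E-\sqrt2QKz,\ (f-f_0)'=\tO(1),\\
h-\bar h,\ \cA=\tO(1/D),\qquad \vartheta-\bar\vartheta=\tO\big(1/(Dx)\big).
\end{gathered}
\label{eq:weights}
\end{equation}

Consider the terms dropped in passing from eqs.~\eqref{eq:A2}--\eqref{eq:A4}, \eqref{eq:M1} and \eqref{eq:M2} to eqs.~\eqref{eq:T}--\eqref{eq:F}. They fall into three groups.
\begin{itemize}
\item Terms with at most one factor of $\mathring S$ or $\alpha$, and no further power of $D$. Examples are $\dot S$, $\dot\alpha$, $BC$, $B\eta$ and $\alpha\beta$.
\item Terms with two such factors. These appear only as $f\mathring S^2$, $f\mathring S\alpha$ and $f\alpha^2$, which are $\tO(1)$.
\item Terms in which a power of $D$ multiplies one of the small quantities in eq.~\eqref{eq:weights}. Examples are $(\vartheta-\bar\vartheta)E$, $\vartheta\,u(h-\bar h)$ and $[(f-f_0)\alpha]'$.
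\end{itemize}
By eq.~\eqref{eq:weights}, all of them are $\tO(1/x)$, and hence at most $D\,\tO(\delta)$.

It remains to check that inverting the radial operators does not amplify these errors. We denote the resulting corrections by $\Delta$.

Integrating eq.~\eqref{eq:T} from the horizon gives $f_0\,\Delta\mathring S=\tO(\delta(1-z))$. Thus $\Delta\mathring S=\tO(\delta/x)$.

This correction enters eq.~\eqref{eq:V1} through a divergence. For each vector component, eqs.~\eqref{eq:vecODE} then give
\[
\Delta\Upsilon_{zz}+2q\,\Delta\mu=\tO(\delta/x),\qquad
(f_0\Delta\mu)_z+\Delta\Upsilon_z=\tO(\delta).
\]
The second equation yields $f_0\Delta\mu=-\Delta\Upsilon+\tO(\delta(1-z))$. Substituting this into the first, we find
\[
\big(f_0\,\Delta\Upsilon_z-\Delta\Upsilon\,\partial_zf_0\big)_z=\tO\big(\delta(1-z)\big),
\qquad\text{so}\qquad
\Big(\frac{\Delta\Upsilon}{f_0}\Big)_z=\tO(\delta/x^2).
\]
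Therefore $\Delta\alpha=\tO(\delta/x)$ and $\Delta w'=\tO(\delta)$.

One radial integration now gives $\Delta h,\ \Delta\cA=\tO(\delta/D)$. Eqs.~\eqref{eq:G} and \eqref{eq:F} give $\Delta E,\ \Delta f'=\tO(\delta)$. Eq.~\eqref{eq:Rll} gives $\Delta(\ln\zeta)''=\tO(\delta/x^2)$, and so $\Delta\ln\zeta=\tO(\delta/D^2)$.

Each correction has the same weight in $x$ as in eq.~\eqref{eq:weights}, and is smaller by a factor $\tO(\delta)$. The counting is therefore preserved under iteration. These are the remainders used in section~\ref{sec:extremal}.

\section{Vector modes from the master equation}
\label{app:KI}

In this appendix $r$ is the areal radius of a Reissner--Nordstr\"om black hole with its horizon at $r=1$. We set $z=r^{1-d}$, $f=(1-z)(1-\tilde qz)$ and $2M=1+\tilde q$. The light vector mode obeys~\cite{KI}
\[
(f\Phi_-')'-\frac{s^2}{f}\Phi_-=\frac1{r^2}\Big[m_l+\frac{d(d+2)}4+\frac{d(5d-2)}{4}\tilde qz^2-\Big(\frac{3d^2}{2}M+\Delta_l\Big)z\Big]\Phi_- ,
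\]
where
\[
\Delta_l=\sqrt{(d^2-1)^2M^2+2d(d-1)m_l\tilde q}-(d^2-1)M
=\frac{d\,m_l\tilde q}{(d+1)M}-\frac{(l-1)^2\tilde q^2}{2M^3}+\cO(D^{-1}).
\]
We write $\Phi_-=r^{-d/2}e^{sr_*}\Psi$, with $\dd r_*=\dd r/f$ and $\Psi(1)=1$. Then
\begin{equation}
r^d(r^{-d}f\Psi')'+2s\Psi'-\frac{ds}{r}\Psi=\frac{m_l-\Delta_lz}{r^2}\,\Psi .
\label{eq:KI}
\end{equation}
For a decoupled mode, $\Psi$ is regular at the horizon and does not grow as $1/z$. Integrating eq.~\eqref{eq:KI} with the weight $r^{-d}$ gives
\begin{equation}
-2s+ds\int_1^\infty r^{-d-1}\Psi\,\dd r=\int_1^\infty r^{-d-2}(m_l-\Delta_lz)\,\Psi\,\dd r .
\label{eq:KIint}
\end{equation}
At leading order $\Psi=1$, and $s=-(l-1)/(1+\tilde q)$. At the next order, eq.~\eqref{eq:KI} gives $\Psi=1+\Psi_1/d$, with
\[
\Psi_1=sq\ln\frac{1-qz}{\epsilon z},\qquad
\int_0^1\Psi_1\,\dd z=-sL,\qquad
\int_0^1z\Psi_1\,\dd z=-\frac s2\Big(1+\frac Lq\Big).
\]
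We insert this in eq.~\eqref{eq:KIint}, and use $l-1=-(1+q)s$ in the subleading terms. The result is
\[
(d+1)(1+\tilde q)\,s+m_l+\big[(1+q)^2L-q\epsilon\big]s^2=\cO(D^{-1}).
\]
Since $(d+1)(1+\tilde q)=d(1+q)+1+\cO(D^{-1})$, this is eq.~\eqref{eq:vectorQNM}.

\end{document}
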